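# Transverse instabilities of a Bose-Einstein condensate in an arbitrarily driven one-dimensional lattice: exact bounds and near-optimal waveforms

Claude

*Autonomous unpublished manuscript*

**Abstract.** Prompted by experiments which shape the drive to suppress heating, we ask how stable a three-dimensional Bose-Einstein condensate (BEC) can be made in a periodically driven one-dimensional lattice. We use single-band Bogoliubov theory with an arbitrary waveform. We show that the growth rates of the unstable modes sum to the golden-rule decay rate, with an explicit error bound that holds at any drive amplitude. For fast shaking with peak force $F$, the decay rate cannot fall faster than $F^{-3}$. We construct a waveform with this scaling, which improves on the $F^{-2}$ of the existing pulsed drive. Its prefactor is within a factor $9/8$ of the optimum, and within 1% in the three cases we evaluate. We also bound the heating rate at strong coupling and identify every drive for which the condensate is stable.

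## I. Introduction

Periodic driving has become a standard way to control the band structure of cold atoms in optical lattices [1]. Its main cost is heating. In a one-dimensional lattice, two colliding atoms can always convert a drive quantum into transverse motion. Choudhury and Mueller calculated the resulting decay rate of a BEC for sinusoidal drives, to lowest order in the interaction [2]. Bilitewski and Cooper treated general drives with the Floquet golden rule [3], and Reitter *et al.* measured losses consistent with this approach [4]. A second line of work describes the same pair creation as a parametric instability of the Bogoliubov equations [5–7], and the predicted exponential growth has been observed [8]. There the rates are found numerically or by expanding in the modulation. The two descriptions are known to agree at small amplitude, as shown for a decaying scalar field in Ref. [9].

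Most recently, Cruickshank *et al.* suppressed the instability with multi-tone drives [10]. They showed that it vanishes when the quasi-momentum follows a perfect square wave. This requires an infinite force, whereas in practice the force is limited by interband transitions. It is therefore natural to ask how small the rate can be at finite force, and which other drives are exactly stable.

In this paper we answer both questions. The transverse kinetic energy enters the Bogoliubov equations as the spectral parameter of a Zakharov-Shabat problem [11], so the complex quasi-energy is an analytic function of it. This analytic structure, and the trace identities which follow from it, are established tools of spectral theory [12,13]. Those identities involve all real values of the spectral parameter, while a kinetic energy is positive. Our task is to isolate the physical half-line, with errors that stay small even when the waveform makes the rate itself very small.

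In section II we derive the decay rate for a general waveform and apply it to an amplitude modulated tilted lattice. In section III we find the smallest rate allowed in a shaken lattice, and a waveform which nearly attains it. In section IV we treat strong coupling and classify the stable drives.

## II. Amplitude Modulated Lattice

### A. Model

We consider the lowest band of a lattice with spacing $a$ and no transverse confinement, and set $\hbar=1$. After the force is gauged away,

$$
H=\sum_{\mathbf k}\left[\epsilon(k,t)+\xi\right]b^\dagger_{\mathbf k}b_{\mathbf k}+\frac{g}{2V}\sum_{\mathbf k_1\mathbf k_2\mathbf k_3} b^\dagger_{\mathbf k_1}b^\dagger_{\mathbf k_2}b_{\mathbf k_3}b_{\mathbf k_1+\mathbf k_2-\mathbf k_3},\tag{1}
$$

where $\xi=k_\perp^2/2m$ and $\epsilon(k,t)=-2J(t)\cos[k+\theta(t)]$. The energy offset between neighboring sites is $|\dot\theta|$. The coupling is $g=4\pi a_sa/(md)$, with $a_s$ the scattering length and $d$ the size of the Wannier state. The Hamiltonian has period $T=2\pi/\omega$, and $\langle\cdot\rangle$ denotes a period average. The tilted lattice of Ref. [2] has $\theta=-\Delta t$, $\omega=\Delta$ and $J(t)=J_0+2\Omega\cos\Delta t$, but for now we leave the waveform arbitrary.

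We linearize about a condensate of density $n=N/V$ at $\mathbf k=0$, and write $\mu=gn>0$. Apart from a common phase, $b_{\mathbf k}$ and $b^\dagger_{-\mathbf k}$ obey

$$
i\partial_t\begin{pmatrix}u\\v\end{pmatrix}=\begin{pmatrix}\xi+e+\mu&\mu\\-\mu&-\xi-e-\mu\end{pmatrix}\begin{pmatrix}u\\v\end{pmatrix},\tag{2}
$$

$$
e(k,t)=\tfrac12[\epsilon(k,t)+\epsilon(-k,t)]-\epsilon(0,t)=2(1-\cos k)\,J\cos\theta .\tag{3}
$$

Let $\gamma(k,\xi)\ge0$ be the exponential growth rate of Eq. (2). Starting from a quasiparticle vacuum, the modes $\pm\mathbf k$ evolve into a squeezed state with $n_{\mathbf k}$ quanta each. They remain empty with probability $1/(1+n_{\mathbf k})$, which decays at the asymptotic rate $2\gamma$. Summing over pairs, and counting two atoms per pair, gives the decay rate

$$
\frac1\tau=\frac2N\sum_{\mathbf k}\gamma=\frac{mg^2n}{2a}\,\Gamma,\qquad
\Gamma=\frac{2}{\pi\mu^2}\int_{-\pi}^{\pi}\frac{dk}{2\pi}A(k),\qquad A(k)=\int_0^\infty\gamma\,d\xi .\tag{4}
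$$

The normalization of $\Gamma$ is that of Ref. [2]. The sum of the exponents is also the Kolmogorov-Sinai rate of entropy production [14]. At long times stimulated emission makes the depletion grow at the rate $2\gamma_{\max}$ of the fastest mode, so we will bound $\gamma_{\max}$ as well.

### B. Analytic Structure

In this subsection $\mu$ may depend smoothly on time. We define $w=\xi+\langle e+\mu\rangle$ and $\delta(t)=e+\mu-\langle e+\mu\rangle$, and allow $w$ to be complex. The ratio $\rho=v/u$ obeys

$$
\dot\rho=i\left[\mu+2(w+\delta)\rho+\mu\rho^2\right].\tag{5}
$$

On the unit circle $\partial_t|\rho|^2=-4\,\mathrm{Im}\,w$. For $\mathrm{Im}\,w>0$, one period of evolution therefore maps the closed unit disk into its interior. Hence there is a unique periodic solution with $|\rho|<1$, and it is analytic in $w$. The corresponding $u$ is multiplied by $e^{-iKT}$ in each period, where

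$$
K(w)=w+\langle\mu\rho\rangle,\qquad |K-w|\le\langle\mu\rangle .\tag{6}
$$

Since $\partial_t(|u|^2-|v|^2)=2\,\mathrm{Im}\,w\,(|u|^2+|v|^2)$, we have $\mathrm{Im}\,K>0$.

The evolution matrix $M(t)$ satisfies $\mathrm{Tr}\,M(T)=2\cos KT$. This trace is entire in $w$ and $K-w$ is bounded, so $K$ extends continuously to real $w$, where we write $K=E+i\gamma$. The trace is real there. Thus $\gamma>0$ requires $E=l\omega/2$ with integer $l$, and we call this set of $w$ "window $l$".

For real $w$ we have $|M_{12}|<|M_{11}|$. The phase of $u=M_{11}+M_{12}\rho(0)$ then stays within $\pi/2$ of that of $M_{11}$ whenever $|\rho(0)|\le1$. All such solutions have the same mean phase velocity. Choosing $\rho=e^{i\chi}$ gives

$$
E=\lim_{t\to\infty}\frac{\chi(t)}{2t},\qquad \dot\chi=2(\xi+e)+2\mu(1+\cos\chi).\tag{7}
$$

Consequently $E$ cannot decrease when $\xi$ or $e(t)$ is increased.

At large imaginary $w=iy$ we expand $\rho=\sum_j\rho_j/w^j$, finding

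$$
\rho_1=-\frac\mu2,\qquad \rho_{j+1}=-\frac i2\dot\rho_j-\delta\rho_j-\frac\mu2\sum_{p=1}^{j-1}\rho_p\rho_{j-p}.\tag{8}
$$

By Eq. (5), the error of a truncated series is damped at the rate $2y-O(1)$. The leading term is therefore valid for any bounded $\delta$, and the whole series is asymptotic for a smooth drive.

The bounded harmonic function $\mathrm{Im}(K-w)$ is the Poisson integral of its boundary value $\gamma$. Together with the leading term of Eq. (8), this yields

$$
K(w)-w=\frac1\pi\int_{-\infty}^\infty\frac{\gamma(w')\,dw'}{w'-w},\qquad \int_{-\infty}^\infty\gamma\,dw=\frac\pi2\langle\mu^2\rangle .\tag{9}
$$

Until section IV we take $\mu$ constant, as in Ref. [2]. Window $l$ then lies within $|w-l\omega/2|\le\mu$. We also assume that, for every $k$,

$$
\langle e\rangle\ge0,\qquad E(\xi=0)<\omega/2 .\tag{10}
$$

The first condition holds for a condensate at the bottom of the averaged band, and places the windows $l\le0$ at $\xi\le0$. The second places the windows $l\ge1$ at $\xi>0$. By Eq. (6), it holds if $\langle e\rangle+2\mu<\omega/2$. Comparing with a static lattice in Eq. (7) shows that it also holds if $e_m(e_m+2\mu)<\omega^2/4$, where $e_m=\max_t|e|$. Under Eq. (10), $A$ is the integral of $\gamma$ over the windows $l\ge1$.

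### C. Decay Rate

We now calculate $A$ for $\mu T<1$. The method, a convergent expansion at complex $w$, is similar in spirit to that used for integrable wave equations in Ref. [15].

Let $\dot\phi=2\delta$ with $\langle\phi\rangle=0$, and write $q=\mu e^{i\phi}=\mu\sum_lc_le^{-il\omega t}$. In terms of $\zeta=e^{-i\phi}\rho$, Eqs. (5) and (6) become

$$
\zeta=R\,(q^*+q\zeta^2),\qquad K-w=\langle q\zeta\rangle,\tag{11}
$$

where $R$ multiplies $e^{il\omega t}$ by $1/(l\omega-2w)$.

We work on the line $w=\omega z/2$, with $z=\frac12+iY$ and $Y>0$. Since $\mu<\omega/4$, its foot separates the windows $l\ge1$ from the rest. With $\|f\|^2=\langle|f|^2\rangle$, the Parseval and Cauchy-Schwarz relations give

$$
\|Rf\|\le\frac{\|f\|}{\omega|z|},\qquad \max_t|Rf|\le\Lambda\|f\|,\qquad \Lambda^2=\sum_l\frac1{|l\omega-2w|^2}=\frac{T^2}4\frac{\tanh\pi Y}{\pi Y}.\tag{12}
$$

Iterating Eq. (11) produces $\binom{2j}{j}/(j+1)$ terms of order $2j+1$, each bounded by $(\Lambda\mu)^{2j+1}$. Because $2\Lambda\mu\le\mu T<1$, the series converges to a function of modulus less than one. It is therefore the required solution. We separate the leading term,

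$$
K-w=\sum_l\frac{\mu^2|c_l|^2}{l\omega-2w}+\mathcal N[q].\tag{13}
$$

Each term of $\mathcal N$ is linear in $2j+2$ factors $q$ or $q^*$, with $j\ge1$. Using the first bound of Eq. (12) for the outermost $R$ and the second for the others, it is at most $\Lambda^{2j}/(\omega|z|)$ times the product of the norms of these factors.

Next we subtract the static part. Write $q=q_0+\tilde q$, with $q_0=\mu c_0$ and $\|\tilde q\|^2=\mu^2(1-|c_0|^2)$. For $0\le s\le1$, the function $q_0+s\tilde q$ has norm at most $\mu$. The first $s$-derivative of each term vanishes at $s=0$, because a single factor of zero mean averages away. The second derivative has $(2j+2)(2j+1)$ pieces, each with two factors of norm $\|\tilde q\|$. Taylor's theorem gives

$$
\big|\mathcal N[q]-\mathcal N[q_0]\big|\le\frac{\|\tilde q\|^2}{\omega|z|}\sum_{j\ge1}(2j+1)\binom{2j}{j}(\Lambda\mu)^{2j}\le\frac{\|\tilde q\|^2}{\omega|z|}\,\frac{\tanh\pi Y}{\pi Y}\,\eta,\tag{14}
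$$

where $\eta=(1-\mu^2T^2)^{-3/2}-1$.

For any function of the form of Eq. (9), the weight to the right of a point $x$ equals half the total weight plus $\int_0^\infty dy\,\mathrm{Re}(K-w)$, evaluated at $w=x+iy$. The sum in Eq. (13) has this form, with weights $\frac\pi2\mu^2|c_l|^2$ at $w=l\omega/2$. Its total weight is the same as that of $\gamma$. Hence

$$
A-\frac\pi2\mu^2\sum_{l\ge1}|c_l|^2=\frac\omega2\int_0^\infty dY\,\mathrm{Re}\,\mathcal N[q].\tag{15}
$$

For the constant $q_0$ we have $K^2=w^2-|q_0|^2$. There is then no weight beyond $\omega/4$, and the corresponding integral vanishes. We may thus insert Eq. (14). Using $\tanh x\le\min(x,1)$,

$$
\int_0^\infty\frac{\tanh\pi Y}{\pi Y|z|}\,dY\le\operatorname{arsinh}\frac2\pi+\frac2\pi\operatorname{arsinh}\frac\pi2<\frac\pi2 .
$$

We arrive at

$$
\boxed{\;\Big|A-\frac\pi2\mu^2\sum_{l\ge1}|c_l|^2\Big|\le\frac\pi4\mu^2\,(1-|c_0|^2)\,\eta\;}\tag{16}
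$$

The sum is the Floquet golden rule [2,3]. Equation (16) bounds all higher orders in $\mu$, for every waveform and amplitude. The error is proportional to the total sideband weight, so it shrinks when the waveform suppresses the sidebands.

The same quantity controls the fastest mode. Since $E$ is nondecreasing, so is its Poisson average $\mathrm{Re}\,K(x+iy)$ as a function of $x$. By the Cauchy-Riemann equations, $\mathrm{Im}\,K$ is then nondecreasing in $y$. A point $x$ in a window $l\ge1$ is farther than $(\pi-2)\mu$ from the windows $l\le0$, so Eq. (9) gives

$$
\gamma(x)\le\mathrm{Im}\,K(x+iy)\le y+\frac{y}{2(\pi-2)^2}+\frac{A}{\pi y}.
$$

Minimizing over $y$,

$$
\gamma_{\max}(k)^2\le2A(k).\tag{17}
$$

### D. Fast Driving

We define the effective hopping $J_{\rm eff}$ and a dimensionless periodic function $X(t)$ by

$$
J_{\rm eff}=\langle J\cos\theta\rangle,\qquad \dot X=J\cos\theta-J_{\rm eff},\qquad\langle X\rangle=0 .\tag{18}
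$$

Then $\phi=4(1-\cos k)X$. Let $X_m=\max_t|X|$. Because $|e^{i\phi}-1-i\phi|\le\phi^2/2$, the quantity $(\sum_{l\ge1}|c_l|^2)^{1/2}$ differs from $\|\phi\|/\sqrt2$ by at most $4X_m\|\phi\|$. Also $1-|c_0|^2\le\|\phi\|^2$. Inserting these in Eq. (16) and averaging over $k$ gives

$$
\Gamma=12\langle X^2\rangle(1+\varepsilon),\qquad|\varepsilon|\le\varepsilon_0\equiv(1+6X_m)^2-1+\eta .\tag{19}
$$

Likewise, Eq. (17) gives $\gamma_{\max}^2\le32\pi\mu^2\langle X^2\rangle(1+\varepsilon_0)$.

For the sinusoidally modulated tilted lattice, $J\cos\theta=\Omega+J_0\cos\Delta t+\Omega\cos2\Delta t$, so

$$
\Gamma=\frac32\,\frac{\Omega^2+4J_0^2}{\Delta^2}\,(1+\varepsilon).\tag{20}
$$

This has the form found in Ref. [2]. The additional $3/2$ is the zone average of $(1-\cos k)^2$, a factor absent from the matrix element used there.

Other waveforms can help only to a limited extent. If $J(t)\ge0$, then $\dot X\le-J_{\rm eff}$ during the half period in which $\cos\theta\le0$. If $t_0$ is the middle of this half period, $X(t_0+s)^2+X(t_0-s)^2\ge2J_{\rm eff}^2s^2$ for $0\le s\le T/4$. Integrating over $s$,

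$$
\langle X^2\rangle\ge\frac{\pi^2J_{\rm eff}^2}{24\Delta^2}.\tag{21}
$$

The best nonnegative sinusoid has $J_0=2\Omega$, and exceeds this bound by a factor $51/\pi^2\approx5.2$.

As an example, take $\mu/h=50$ Hz, $\Delta/h=2$ kHz, $J_0/h=2\Omega/h=20$ Hz, $a_s=5$ nm and $d=75$ nm. Equation (20) gives $\tau\approx12$ s, with $\varepsilon_0<0.2$.

## III. Shaken Lattice

### A. Model

We now hold $J$ fixed and shake the lattice at frequencies well below the band gap. We compare all waveforms with a given period, effective hopping and maximal force:

$$
\langle e^{i\theta}\rangle=\frac{J_{\rm eff}}J\equiv r=\cos\theta_0,\qquad|\dot\theta|\le F,\tag{22}
$$

with $0<\theta_0<\pi/2$. Taking $r$ real and positive places the condensate at the band minimum. An inverted band or a Peierls phase only shifts the origin of $\theta$.

Every such waveform has $X_m\le JT$. For $JT\ll1$ and $\mu T\ll1$, the relative error $\varepsilon_0$ is therefore small for all waveforms at once, however large $F$ is. The problem reduces to minimizing $\langle X^2\rangle$.

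### B. Lower Bound

Define $S(x)=\sin x-rx$. This function is concave on $[0,\pi]$, peaks at $\theta_0$, and returns to zero at some $x_0<\pi$.

Since $\langle\sin\theta\rangle=0$, there is a time $t_0$ at which $\sin\theta=0$. If $\cos\theta(t_0)=1$, the force limit implies $\dot X(t_0+s)\ge J(\cos Fs-r)$ for $F|s|\le\pi$. If $\cos\theta(t_0)=-1$, it implies $-\dot X(t_0+s)\ge J(\cos Fs+r)$. In either case

$$
|X(t_0+s)-X(t_0-s)|\ge\frac{2J}{F}S(Fs),\qquad 0\le Fs\le x_0 .
$$

Squaring and integrating gives

$$
\int_{t_0-x_0/F}^{t_0+x_0/F}X^2\,dt\ge\frac{2J^2}{F^3}C_-,\qquad C_-=\int_0^{x_0}S^2\,dx .\tag{23}
$$

If a period contains two disjoint intervals of this kind, then

$$
\boxed{\;\langle X^2\rangle\ge\frac{4C_-J^2}{F^3T},\qquad\Gamma\ge\frac{48\,C_-J^2}{F^3T}\,(1-\varepsilon_0)\;}\tag{24}
$$

For drives made of odd harmonics, $\theta(t+T/2)=-\theta(t)$, the two intervals exist as soon as $FT\ge4x_0$.

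No symmetry is needed once $FT$ exceeds a threshold which depends only on $r$. To see this, suppose that $\langle X^2\rangle$ violates Eq. (24). As $|\dot X|\le2J$, we have $\int_0^TX^2dt\ge X_m^3/8J$. Thus $X_m\le bJ/F$, with $b=(32C_-)^{1/3}$. On any interval of length $4b/[(1-r)F]$, the mean of $\cos\theta$ is then within $(1-r)/2$ of $r$. Each such interval therefore contains a point where $|\cos\theta|\le(1+r)/2$. Together with $|\dot\theta|\le F$, this gives $\langle|\sin\theta|\rangle\ge p$ for large $FT$, with $p>0$ depending only on $r$.

Since its mean is zero, $\sin\theta$ must take each sign for a time of at least $pT/2$. If $FT>8x_0/p$, its zeros cannot all lie within $2x_0/F$ of $t_0$. A second, disjoint interval then exists, which is a contradiction.

### C. A Near-Optimal Waveform

The derivation shows what a good waveform must do. Passing through $\theta=0$ displaces $X$ by an amount of order $J/F$. If the displacement persists for a finite fraction of the period, then $\langle X^2\rangle\sim F^{-2}$. It should instead be undone at once, as in a composite pulse.

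We achieve this by overshooting. Let $x_1$, between $\theta_0$ and $x_0$, solve $S(x_1)=S(\theta_0)/2$. The first quarter period has three steps:

1. Starting from $\theta(0)=0$, increase $\theta$ at the rate $F$ up to $x_1$.
2. Decrease $\theta$ at the rate $F$ down to $\theta_0$.
3. Hold $\theta=\theta_0$ until $t=T/4$.

The rest of the cycle is fixed by $\theta(T/2-t)=\theta(t)$ and $\theta(t+T/2)=-\theta(t)$. The construction requires $FT\ge4(2x_1-\theta_0)$.

In the first step $X=(J/F)S(\theta)$. In the second $X=(J/F)[S(\theta_0)-S(\theta)]$, which reaches zero as the plateau begins. On the plateau $X$ stays at zero. Thus $X$ is periodic with zero mean, Eq. (22) holds exactly, and

$$
\boxed{\;\Gamma=\frac{48\,C_+J^2}{F^3T}(1+\varepsilon),\qquad C_+=\int_0^{x_1}S^2dx+\int_{\theta_0}^{x_1}[S(\theta_0)-S]^2dx\;}\tag{25}
$$

The first integral is smaller than $C_-$. By concavity, the second is at most $(x_1-\theta_0)S(\theta_0)^2/12$, while $C_-\ge x_0S(\theta_0)^2/3$. Moreover $S(2\theta_0)=2r(\sin\theta_0-\theta_0)<0$, so $x_0<2\theta_0$ and $x_1-\theta_0<x_0/2$. Hence $C_+/C_-\le9/8$ for every $r$. Evaluating the elementary integrals in three cases gives a ratio below $1.01$:

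| $r$ | $x_0$ | $x_1$ | $C_-$ | $C_+$ |
|---|---|---|---|---|
| $\to0$ | $\pi$ | $5\pi/6$ | $1.571$ | $1.581$ |
| $1/2$ | $1.895$ | $1.651$ | $0.1140$ | $0.1149$ |
| $\to1$ | $\sqrt3\,\theta_0$ | $2\theta_0\cos(2\pi/9)$ | $0.0990\,\theta_0^7$ | $0.0998\,\theta_0^7$ |

We compare this with the pulsed waveform of Ref. [10],

$$
\theta=\frac{4\alpha}{\pi}\sum_{j=1,3,\dots}^{L}\frac{\sin j\omega t}{j},
$$

whose peak force is $F=2\alpha(L+1)\omega/\pi$. For small $\alpha$ we may set $\cos\theta=1-\theta^2/2$. The coefficient of $\cos2l\omega t$ in $\theta^2$ is $-8\alpha^2H_l/(\pi^2l)$, where $H_l$ is the sum of $1/j$ over odd $j$ from $2l-L$ to $L$. Therefore

$$
\langle X^2\rangle=\frac{2J^2\alpha^4}{\pi^4\omega^2}\sum_{l=1}^L\frac{H_l^2}{l^4}\;\simeq\;\frac{4J^2\alpha^6}{3\pi^4F^2}\qquad(L\gg1).\tag{26}
$$

At equal $T$, $F$ and $J_{\rm eff}$, overshooting lowers the rate by a factor which grows as $0.14L$. For the value $L=11$ used in Ref. [10], the sum in Eq. (26) is $0.0178$ and $\theta_0^2=0.966\alpha^2$, giving a factor of $2.9$.

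The fastest mode also improves. For the overshoot, Eq. (17) gives $\gamma_{\max}=O(F^{-3/2})$. For the pulsed drive, the lowest-order growth rate [7,10] is proportional to $H_1=1/L$, and so scales as $F^{-1}$. These comparisons are between waveforms at high frequency. The measurements of Ref. [10] were made at lower frequency, where longitudinal phonons are resonant.

As an example, take $J/h=100$ Hz, $r=1/2$, $\mu/h=50$ Hz, $\omega/2\pi=1$ kHz and $F=10\omega$. Since $\cos\theta$ has period $T/2$, we may evaluate $\eta$ with that period. Equation (25) gives $\Gamma=8.8\times10^{-6}$, with $\varepsilon_0\approx0.08$. A sinusoid with the same period and $J_{\rm eff}$, which uses a smaller force, has $12\langle X^2\rangle=3.4\times10^{-3}$.

## IV. General Conclusions

### A. Form of the Heating Rate

We now drop the restriction $\mu T<1$, and take $e$ and $\mu$ to be smooth in time. For real $w$, Eq. (5) implies $\partial_t\ln(1-|\rho|^2)=-2\mu\,\mathrm{Im}\,\rho$. Applied order by order, this shows that every $\langle\mu\rho_j\rangle$ is real.

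We use the Hamburger-Nevanlinna theorem [16]: if the Cauchy transform of a positive measure has an asymptotic series in $1/w$ along the imaginary axis, with real coefficients, then all moments of the measure are finite. Thus all moments of $\gamma$ are finite, and by Eq. (6) so are those of $|E|\gamma$.

Consider

$$
D(w)=K^2-w^2+\langle\mu^2\rangle=(K-w)^2+\left[2w(K-w)+\langle\mu^2\rangle\right].
$$

By Eq. (9), $K-w$ and the bracket are the Cauchy transforms of the square-integrable functions $\gamma$ and $2w\gamma$. In addition $K-w$ is bounded. Hence $D$ lies in the Hardy space $H^2$ and is determined by its imaginary part:

$$
D(w)=\frac2\pi\int_{-\infty}^\infty\frac{E\gamma\,dw'}{w'-w}.\tag{27}
$$

Window $0$, which is open even without a drive, drops out because $E=0$ there.

For constant $\mu$, Eq. (8) gives

$$
K=w-\frac{\mu^2}{2w}-\frac{\mu^2(4\langle\delta^2\rangle+\mu^2)}{8w^3}+\frac{\mu^2\langle\delta^3\rangle}{2w^4}-\frac{\mu^2\left(2\langle\dot\delta^2\rangle+8\langle\delta^4\rangle+12\mu^2\langle\delta^2\rangle+\mu^4\right)}{16w^5}+\cdots\tag{28}
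$$

Squaring and comparing with Eq. (27), the moments $I_j=\frac{2}{\pi\mu^2}\int w^jE\gamma\,dw$ are

$$
I_0=0,\qquad I_1=\langle\delta^2\rangle,\qquad I_3=\tfrac14\langle\dot\delta^2\rangle+\langle\delta^4\rangle+\mu^2\langle\delta^2\rangle .\tag{29}
$$

These are trace identities of the kind found in Ref. [13]. The first is what gives access to the half-line: the windows $l\ge1$ carry exactly half of $\int|E|\gamma\,dw$.

A pair emitted in window $l$ takes the energy $l\omega=2E$ from the drive. The heating rate per atom which corresponds to Eq. (4) is therefore

$$
Q=\frac{m}{\pi an}\int\frac{dk}{2\pi}P(k),\qquad P=\int_0^\infty E\gamma\,d\xi .
$$

Assume Eq. (10), and that $\delta_m=\max_t|\delta|$ is smaller than $w_1=\sqrt{\mu^2+\omega^2/4}$. Replacing $\delta$ by $\pm\delta_m$ in Eq. (7) shows that in every window $l\ne0$, $w$ has the sign of $E$ and $|w|\ge w_1-\delta_m$. Then $I_1$ and $I_3$ are absolute moments of a positive measure of total weight $\sigma=4P/\pi\mu^2$. This gives $I_1\ge(w_1-\delta_m)\sigma$, and Hölder's inequality gives $I_1^3\le\sigma^2I_3$. Hence

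$$
\frac{1}{\sqrt{\mu^2+\left(\frac14\langle\dot\delta^2\rangle+\langle\delta^4\rangle\right)/\langle\delta^2\rangle}}\;\le\;\frac{4P}{\pi\mu^2\langle\delta^2\rangle}\;\le\;\frac1{\sqrt{\mu^2+\omega^2/4}-\delta_m}.\tag{30}
$$

For a weak sinusoidal $\delta$ of frequency $\omega$, the two bounds coincide at every $\mu/\omega$. They also coincide for any waveform when $\mu$ is the dominant scale, provided Eq. (10) still holds. In that limit $Q=(3mg/2a)\,\mathrm{Var}(J\cos\theta)$. The weak-coupling law $Q\propto g^2n$ is replaced by one which is linear in $g$ and independent of density.

### B. Stable Drives

Finally we allow any finite-range hopping and a modulated interaction $\mu(t)>0$. We make no assumption about the frequency or amplitude, and do not impose Eq. (10). We call the condensate stable if $\gamma=0$ for all $k$ and all $\xi\ge0$.

Theorems of Borg type characterize the case in which $\gamma$ vanishes on the whole line, or outside a single window [13,17]. Stability is a weaker requirement, since it places no condition on the infinitely many windows at $\xi<0$.

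First consider $k=0$, where $e=0$ and $w=\xi+\langle\mu\rangle$. The combination $f=u+v$ obeys $\ddot f+\xi[\xi+2\mu(t)]f=0$, so $\cos KT=1-\langle\mu\rangle T^2\xi+O(\xi^2)$. At $\xi=0$, Eq. (7) has the solution $\chi=\pi$, so $K=0$ there. Thus $K^2=2\langle\mu\rangle\xi+O(\xi^2)$ is real and analytic near $\xi=0$, and $D=\mathrm{Var}\,\mu+O(\xi^2)$. Equation (27) and its derivative at $\xi=0$ give

$$
\frac2\pi\int_{-\infty}^\infty\frac{E\gamma}{\xi}\,d\xi=\mathrm{Var}\,\mu,\qquad\int_{-\infty}^\infty\frac{E\gamma}{\xi^2}\,d\xi=0 .\tag{31}
$$

In a stable condensate only $\xi<0$ contributes, and there $E\le0$. The second identity then forces $E\gamma=0$ everywhere, and the first forces $\mu$ to be constant.

Next suppose that $\mu$ is constant but $e(k,t)$ depends on time for some $k$. Then $\langle\delta^2\rangle$ is a nonzero trigonometric polynomial in $k$, so it is positive at arbitrarily small $k$. At such $k$, $I_1>0$ and $I_0=0$ require an open window with $l\ge1$. Since $e_m\to0$ as $k\to0$, we can choose $k$ such that $e_m(e_m+2\mu)<\omega^2/4$. This window then lies at $\xi>0$, and the condensate is unstable.

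If both $\mu$ and $e$ are constant, then $K^2=(\xi+e)(\xi+e+2\mu)$. This is nonnegative for all $\xi\ge0$ exactly when $e\ge0$. We conclude that

$$
\boxed{\;\text{the condensate is stable}\iff\mu\text{ and every }e(k)\text{ are independent of time, and }e(k)\ge0\;}\tag{32}
$$

For nearest-neighbor hopping, the condition on $e$ is that $J(t)\cos\theta(t)$ be a nonnegative constant. This has four consequences:

- A tilted lattice with $J(t)>0$ is unstable for every waveform.
- No modulation of the interaction strength can cancel the instability.
- At fixed $J$, the only stable shaking consists of instantaneous jumps between $\pm\theta_0$, as in the ideal square wave of Ref. [10].
- Smooth shaking with $|\theta|<\pi/2$ is stable if the hopping is modulated as $J(t)=J_{\rm eff}/\cos\theta(t)$. The accompanying change of the Wannier size must be compensated so that $g$ stays fixed.

## V. Summary and Outlook

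We have studied the transverse instability of a BEC in a one-dimensional lattice for arbitrary drive waveforms. The golden-rule rate equals the summed parametric growth rates up to the error in Eq. (16). For fast shaking at large $FT$, the smallest possible rate lies between Eqs. (24) and (25), and a simple overshoot nearly attains it. At strong coupling the heating rate obeys Eq. (30), and the stable drives are exactly those of Eq. (32).

These results hold within Bogoliubov theory for a uniform condensate in a single band. They omit collisions among quasiparticles, which may still heat a condensate that is stable in our sense. They do not cover the band-resonant shaking also treated in Ref. [2]. Interband transitions enter only through the limit on $F$, so in practice the corners of the overshoot waveform should be rounded on the scale of the inverse band gap. We have also assumed a transverse continuum; tight confinement gives additional stable regions [18]. The overshoot requires only a change in the programmed lattice velocity, and could be tested by measuring the loss rate as a function of peak force.
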